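\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\EX}{\mathrm{EXACT}}
\newcommand{\MOD}{\mathrm{MOD}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}

\title[Approximate degree at constant error]{Motzkin paths and the approximate degree of symmetric Boolean functions at constant error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
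The approximate degree of a Boolean function is the least degree of a real polynomial that approximates it pointwise. For symmetric functions, Paturi determined this degree up to a constant factor in 1992. We determine the constant. For a fixed error, the leading term is governed by the least bandwidth needed to approximate the local patterns of the function. The formula holds for all errors outside a countable set, and for every error in the case of OR, thresholds and exact-weight functions. For example, at error $1/3$ the degree of $\OR_n$ is asymptotic to $c\sqrt n$ with $0.6565\le c<0.6585$, and the degree of $\MOD_3$ is asymptotic to $\frac{\sqrt3}{2}n$. The proof uses the expansion of the moments of the Hahn operator in weighted Motzkin paths.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{$\eps$-approximate degree} $\deg_\eps(f)$ of a Boolean function $f$ is the least degree of a real polynomial that is within $\eps$ of $f$ at every point of the cube. Since the work of Nisan and Szegedy \cite{NS} it has become a basic tool in complexity theory. It bounds quantum query complexity from below \cite{BBCMW}, and it controls approximate inclusion--exclusion \cite{LN,KLS}; see \cite{BT} for a survey.

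A \emph{symmetric} function of $n$ bits depends only on the Hamming weight, so we regard it as a map $f:\{0,\dots,n\}\to\{0,1\}$. By symmetrization \cite{MP}, $\deg_\eps(f)$ is the least degree of a univariate polynomial $p$ with $|p(t)-f(t)|\le\eps$ for $t=0,\dots,n$. Throughout the paper $0<\eps<1/2$ is fixed. Call $t$ a \emph{jump} of $f$ if $f(t)\ne f(t+1)$, and for nonconstant $f$ put
\[
b_n(t)=(t+1)(n-t),\qquad S(f)=\max\bigl\{\sqrt{b_n(t)}: t\text{ is a jump of }f\bigr\}.
\]
Paturi \cite{Paturi} proved that $\deg_\eps(f)=\Theta(S(f))$. The dependence on $\eps$ was later found, again up to a constant factor, through work of Kahn, Linial and Samorodnitsky \cite{KLS}, Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ}, Sherstov \cite{Sherstov} and de Wolf \cite{deWolf}.

These results leave open the asymptotic value of $\deg_\eps(f)$. As far as we know it has not been determined even for OR or for majority. For OR at error $1/3$, the lower bound of \cite{NS} is $\sqrt{n/6}$, while a Chebyshev polynomial gives about $0.6585\sqrt n$. The difficulty is that $p$ is constrained only at the integers. Near the decisive jump, $p$ oscillates on a scale comparable to the spacing of the integers, so replacing the integers by intervals changes the leading constant.

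In this paper we find the leading term. Let $\B_\sigma$ be the space of entire functions of exponential type at most $\sigma$ that are real and bounded on $\R$.

\begin{definition}\label{def:band}
The \emph{bandwidth} of a pattern $F:\Z\to\{0,1\}$ is
\[
\sigma_\eps(F)=\inf\bigl\{\sigma:\ \text{some }G\in\B_\sigma\text{ has }|G(j)-F(j)|\le\eps\text{ for all }j\in\Z\bigr\}.
\]
For an eventually constant pattern $F:\N=\{0,1,\dots\}\to\{0,1\}$, we put
\[
c_\eps(F)=\inf\bigl\{c:\ \text{some even }G\in\B_{2c}\text{ has }|G(\sqrt j)-F(j)|\le\eps\text{ for all }j\in\N\bigr\}.
\]
\end{definition}

We always have $\sigma_\eps(F)\le\pi$, by Lemma \ref{lem:mult}. Now let $(f_n)$ be a sequence of nonconstant symmetric functions, where $n$ runs through an infinite set, and suppose that $S(f_n)/\sqrt n\to\infty$. A \emph{local limit} of $(f_n)$ is a pair $(F,r)$, with $F:\Z\to\{0,1\}$ and $0<r<\infty$, for which there are a subsequence and integers $t_n$ such that
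\[
\sqrt{b_n(t_n)}\,/\,S(f_n)\to r,\qquad f_n(t_n+j)\to F(j)\quad\text{for every }j\in\Z.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $S(f_n)/\sqrt n\to\infty$, and let
\[
D(\eps)=\sup_{(F,r)}\ 2r\sin\frac{\sigma_\eps(F)}2,
\]
where the supremum is over all local limits of $(f_n)$. Then for all $0<\eps'<\eps<1/2$,
\[
D(\eps)\ \le\ \limsup_{n\to\infty}\frac{\deg_\eps(f_n)}{S(f_n)}\ \le\ D(\eps').
\]
In particular the upper limit equals $D(\eps)$ at every continuity point of the monotone function $D$, and hence for all but countably many $\eps$.
\end{theorem}

If instead $S(f_n)=O(\sqrt n)$, then all jumps lie within a bounded distance of $0$ or $n$. After passing to a subsequence we are in the setting of the next theorem, so the two theorems together cover all symmetric functions.

\begin{theorem}\label{thm:edge}
Let $F_1,F_2:\N\to\{0,1\}$ be eventually equal to the same constant. Put $f_n(t)=F_1(t)$ for $t\le n/2$ and $f_n(t)=F_2(n-t)$ for $t>n/2$. Then for every $\eps$,
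\[
\lim_{n\to\infty}\frac{\deg_\eps(f_n)}{\sqrt n}=\max\bigl(c_\eps(F_1),c_\eps(F_2)\bigr).
\]
\end{theorem}

We now specialize. Let $\THR_{k}$, $\EX_k$ and $\MOD_m$ be the indicator functions of $t\ge k$, of $t=k$, and of $m\mid t$, so that $\OR_n=\THR_1$.

\begin{theorem}\label{thm:examples}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item The ratio $\deg_\eps(\OR_n)/\sqrt n$ has a limit $c_\eps$. If $\sigma_0=\arccosh\frac{1-\eps}{\eps}$, then $c_\eps\le\sigma_0/2$, with equality if and only if $\pi^2/\sigma_0^2$ is an integer. Moreover $0.6565\le c_{1/3}<0.6585$.
\item If $k\to\infty$ and $n-k\to\infty$, then
\[
\frac{\deg_\eps(\THR_k)}{\sqrt{k(n-k)}}\to2\sin\frac{\sigma_\eps(\mathbf 1_{j\ge0})}2,\qquad
\frac{\deg_\eps(\EX_k)}{\sqrt{k(n-k)}}\to2\sin\frac{\sigma_\eps(\mathbf 1_{j=0})}2 .
\]
If $\eps=(2+\frac\pi m\tan\frac\pi{2m})^{-1}$ for an integer $m\ge2$, the second limit is $2\sin\frac{\pi}{2m}$.
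\item For $m=3,4,5,6$, the ratio $\deg_{1/3}(\MOD_m)/n$ tends to $\frac{\sqrt3}2$, $\frac1{\sqrt2}$, $\sin\frac\pi5$, $\frac{\sqrt3}2$ respectively.
\item If $S(f_n)/\sqrt n\to\infty$, then $\deg_\eps(f_n)\le(2+o(1))S(f_n)$. The constant $2$ is optimal for every $\eps$.
\end{enumerate}
\end{theorem}

Part (1) says that the Chebyshev construction is asymptotically optimal only for a discrete set of errors, which does not include $1/3$. Part (3) is a case of a formula for all periodic functions, see Proposition \ref{prop:periodic}. In general our constants are the values of extremal problems that do not involve $n$, and we have no closed form for them. We do not obtain rates of convergence. The exceptional values of $\eps$ in Theorem \ref{thm:main} do occur, see Remark \ref{rem:exception}.

The closest earlier work that we know comes from approximation theory. Limit theorems that pass from polynomials to entire functions go back to Bernstein, and Eremenko and Yuditskii \cite{EY} solved the analogue for intervals of the problem that defines $\sigma_\eps(\mathbf 1_{j\ge0})$. The growth of polynomials bounded on a grid was studied by Coppersmith and Rivlin \cite{CR} and by Rakhmanov \cite{Rakhmanov}. The relation between degree and local frequency in Theorem \ref{thm:main} also governs the density of zeros of the discrete Chebyshev polynomials, see \cite{KVA}. Hahn polynomials have recently been applied to a problem dual to ours by Williamson \cite{Williamson}.

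Our method is to view polynomials of bounded degree as a spectral subspace of a tridiagonal matrix. Local limits of such subspaces were used by Borodin and Olshanski \cite{BO}. We need estimates in the supremum norm, for matrices whose entries are not uniformly bounded. We obtain them from the path interpretation of moments due to Flajolet and Viennot \cite{Flajolet,Viennot}, combined with polynomial approximation as in Demko, Moss and Smith \cite{DMS}.

The paper is organized as follows. Section \ref{sec:band} collects facts about band-limited functions. In Section \ref{sec:Motzkin} we use Motzkin paths to show that smooth functions of the Hahn operator act locally. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:edge} in Section \ref{sec:edge}. In Section \ref{sec:explicit} we compute the constants of Theorem \ref{thm:examples}.

\section{Band-limited functions and patterns}\label{sec:band}

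We use the following standard facts \cite{Boas}, where $\|G\|=\sup_\R|G|$. A bounded real function on $\R$ belongs to $\B_\sigma$ if and only if its Fourier transform is supported in $[-\sigma,\sigma]$. If $G\in\B_\sigma$, then $\|G'\|\le\sigma\|G\|$ and $|G(z)|\le\|G\|e^{\sigma|\operatorname{Im}z|}$. Consequently every bounded sequence in $\B_\sigma$ has a subsequence that converges locally uniformly to an element of $\B_\sigma$.

Let $\psi$ be a smooth, real, even, $2\pi$-periodic function. For a bounded sequence $u$ on $\Z$, we put
\[
(T_\psi u)(i)=\sum_{j\in\Z}\widehat\psi(j)\,u(i+j),\qquad
\widehat\psi(j)=\frac1{2\pi}\int_{-\pi}^{\pi}\psi(\theta)\cos(j\theta)\,d\theta .
\]

\begin{lemma}\label{lem:mult}
Let $u$ be a bounded real sequence on $\Z$.
\begin{enumerate}
\item If $u$ extends to an element of $\B_\sigma$ and $\psi=1$ near $[-\sigma,\sigma]$, then $T_\psi u=u$.
\item If $\sigma<\pi$ and $\psi=0$ on $[\sigma,\pi]$, then $T_\psi u$ extends to an element of $\B_\sigma$.
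\item The sequence $u$ extends to an element of $\B_\sigma$ for every $\sigma>\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the function $\sum_j\widehat\psi(j)G(x+j)$ has Fourier transform $\psi\widehat G=\widehat G$. For (2), take $\sum_ju(j)K(x-j)$, where $K(x)=\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)\cos(x\theta)\,d\theta$ is a rapidly decreasing element of $\B_\sigma$. For (3), take the same sum with $K(x)=\frac{\sin\pi x}{\pi x}\bigl(\frac{\sin\eta x}{\eta x}\bigr)^2$ and $2\eta=\sigma-\pi$.
\end{proof}

For a pattern with finitely many jumps, any increase of the bandwidth strictly decreases the error.

\begin{lemma}\label{lem:strict}
Let $\Lambda$ be either $\Z$ or $\{\pm\sqrt j:j\in\N\}$, and let $F:\Lambda\to\{0,1\}$ be constant near $+\infty$ and near $-\infty$. Let $\sigma,\delta>0$, and suppose that $G\in\B_\sigma$ satisfies $|G-F|\le\eps$ on $\Lambda$. Then some $\widetilde G\in\B_{\sigma+\delta}$ satisfies $\sup_\Lambda|\widetilde G-F|<\eps$. If $F$ has finite support, we may take $\widetilde G(x)=O(x^{-2})$ on $\R$.
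\end{lemma}

\begin{proof}
Choose $W\in\B_\sigma$ with the same limits as $F$ at $\pm\infty$. A constant plus a multiple of a primitive of $x^{-2}\sin^2(\sigma x/2)$ will do, and we take $W=0$ if $F$ has finite support. Let $Y\subset\Lambda$ be a nonempty finite set such that $|W-F|\le\eps/2$ on $\Lambda\setminus Y$. Put
\[
K(x)=\Bigl(\frac{\sin\eta x}{\eta x}\Bigr)^2,\quad \eta=\frac{\delta}{2|Y|},\qquad Z(x)=\prod_{y\in Y}\bigl(1-K(x-y)\bigr).
\]
Then $Z\in\B_\delta$, and on $\R$ we have $0\le Z\le1$ and $1-Z=O(x^{-2})$. The real zeros of $Z$ are the points of $Y$, so $Z$ is bounded below by a positive constant on $\Lambda\setminus Y$.

The function $G_1=(1-Z)G+ZW$ lies in $\B_{\sigma+\delta}$. It equals $G$ on $Y$, and $|G_1-F|\le\eps(1-Z/2)$ on $\Lambda\setminus Y$. Now let
\[
G_2(x)=\sum_{y\in Y}\bigl(F(y)-G(y)\bigr)K(x-y)\prod_{y'\in Y\setminus\{y\}}\frac{1-K(x-y')}{1-K(y-y')}.
\]
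This function lies in $\B_\delta$, is $O(x^{-2})$, and equals $F-G$ on $Y$. Therefore $\widetilde G=G_1+\lambda G_2$ has the required properties for small $\lambda>0$.
\end{proof}

\section{The Hahn operator and weighted Motzkin paths}\label{sec:Motzkin}

\subsection{The Hahn operator}
Note that $b_n(-1)=b_n(n)=0$. For a function $u$ on $\{0,\dots,n\}$, put
\[
(Lu)(t)=b_n(t)\bigl(u(t)-u(t+1)\bigr)+b_n(t-1)\bigl(u(t)-u(t-1)\bigr).
\]
The matrix $L$ is symmetric and tridiagonal, and it sends $t^j$ to $j(j+1)t^j$ plus terms of lower degree. Its eigenvalues are therefore $j(j+1)$ for $0\le j\le n$, and the eigenvector for $j(j+1)$ is a polynomial of degree $j$. These are the Hahn polynomials with both parameters zero, also called discrete Chebyshev polynomials.

Given a real number $d>0$, we put
\[
J=L/d^2,\qquad a(t)=b_n(t)/d^2,\qquad\kappa=n/d^2,
\]
and we set $a(t)=0$ for $t<-1$ and $t>n$. Since $b_n(t)-b_n(t-1)=n-2t$, we have
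\begin{equation}\label{eq:lip}
|a(s)-a(t)|\le\kappa|s-t|\qquad(s,t\in\Z).
\end{equation}

\subsection{Moments and Motzkin paths}
Consider paths on the heights $0,\dots,n$ whose steps change the height by $-1$, $0$ or $1$. A step between the heights $i$ and $i+1$ has weight $-a(i)$, and a level step at height $i$ has weight $a(i)+a(i-1)$. The weight of a path is the product of the weights of its steps. Then $(J^k)_{st}$ is the sum of the weights of all such \emph{partial Motzkin paths} of length $k$ from height $s$ to height $t$. In particular $(J^k)_{st}=0$ when $|s-t|>k$.

Let $e_t$ be the $t$th standard basis vector and let $\mu_t$ be its spectral measure for $J$. This is a probability measure on $[0,\infty)$ with moments $(J^k)_{tt}$.

\begin{lemma}\label{lem:moments}
If $\kappa\le1$ and $a(t)\le A$, then
\[
\int x^{2k}\,d\mu_t(x)\le\bigl(4(A+k+1)\bigr)^{2k}.
\]
\end{lemma}

\begin{proof}
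A path of length $2k$ from $t$ to $t$ visits only heights $i$ with $|i-t|\le k$. The absolute weights of the steps leaving such a height add up to $2a(i)+2a(i-1)$, which is at most $4(A+k+1)$ by \eqref{eq:lip}.
\end{proof}

\subsection{Smooth functions of the Hahn operator}
In this subsection $\phi$ is a real, smooth, compactly supported function on $\R$, and $A\ge1$. The letter $C$ denotes constants that depend only on $\phi$ and $A$.

\begin{proposition}\label{prop:approx}
For each $k\ge1$ there is a polynomial $P_k$ of degree at most $k$, depending only on $\phi$, $A$ and $k$, such that $|\phi-P_k|\le Ck^{-2}$ on $[0,4A]$, and
\[
\bigl\|\bigl(\phi(J)-P_k(J)\bigr)e_t\bigr\|_2\le Ck^{-2}
\]
whenever $\kappa\le1$ and $a(t)\le A$.
\end{proposition}

\begin{proof}
Put $R=32(A+k+1)$ and $g(\theta)=\phi(R\sin^2\frac\theta2)$. The function $y\mapsto\phi(y^2)$ has bounded derivatives, so $|g^{(4)}|\le CR^2$. By Jackson's theorem \cite[Chapter 7]{DL}, there is an even trigonometric polynomial of degree at most $k$ within $CR^2k^{-4}\le Ck^{-2}$ of $g$. Write it as $P_k(R\sin^2\frac\theta2)$. Then $|\phi-P_k|\le Ck^{-2}$ on $[0,R]$.

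In particular $|P_k|\le C$ on $[0,R]$. By the extremal property of Chebyshev polynomials, $|P_k(x)|\le C(4x/R)^k$ for $x\ge R$, and $\phi$ satisfies the same bound. Lemma \ref{lem:moments} now gives
\[
\int(\phi-P_k)^2\,d\mu_t\le Ck^{-4}+C\int(4x/R)^{2k}\,d\mu_t\le Ck^{-4}+C4^{-k}.
\]
The left side is the square of the norm in the statement.
\end{proof}

For $a\ge0$ we put
\[
\psi_a(\theta)=\phi\bigl(4a\sin^2\tfrac\theta2\bigr).
\]
We extend functions on $\{0,\dots,n\}$ by zero to $\Z$. When $d=d_n$ depends on $n$, we write $J_n$, $a_n$ and $\kappa_n$.

\begin{corollary}\label{cor:local}
The matrix $\phi(J)$ has the following properties.
\begin{enumerate}
\item If $\kappa\le1$ and $a(t)\le A$, then $|\phi(J)_{st}|\le C(1+|s-t|)^{-2}$ for all $s$.
\item Suppose that $\kappa_n\to0$ and $a_n(t_n)\to a<\infty$, where $0\le t_n\le n$. Let $u_n$ be uniformly bounded functions on $\{0,\dots,n\}$ with $u_n(t_n+j)\to u(j)$ for every $j\in\Z$. Then
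\[
\bigl(\phi(J_n)u_n\bigr)(t_n)\to(T_{\psi_a}u)(0).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), all entries are at most $\sup|\phi|$ in absolute value. If $|s-t|\ge2$, apply Proposition \ref{prop:approx} with $k=|s-t|-1$, for which $P_k(J)_{st}=0$.

For (2), take $A=a+1$. By \eqref{eq:lip} we have $a_n(t_n+i)\to a$ for every $i$. For fixed $k$ and $j$, the entry $P_k(J_n)_{t_n,t_n+j}$ is a finite sum over Motzkin paths. It therefore converges to the corresponding sum over paths on $\Z$ with step weights $-a$, $2a$, $-a$. Since $2a-2a\cos\theta=4a\sin^2\frac\theta2$, that sum is the $j$th Fourier coefficient of $P_k(4a\sin^2\frac\theta2)$. Letting $k\to\infty$ in Proposition \ref{prop:approx}, we obtain
\[
\phi(J_n)_{t_n,t_n+j}\to\widehat{\psi_a}(j).
\]
The assertion follows from (1) by dominated convergence.
\end{proof}

\section{From Motzkin paths to approximate degree}\label{sec:main}

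In this section we prove Theorem \ref{thm:main}. In both directions we choose a constant $\Delta>0$ and take $d_n=\Delta S(f_n)$, so that $\kappa_n\to0$. If $t_n$ defines a local limit $(F,r)$, then $a_n(t_n)\to r^2/\Delta^2$.

\subsection{The lower bound}
Let $\Delta>\limsup\deg_\eps(f_n)/S(f_n)$, and let $(F,r)$ be a local limit defined by $t_n$. We must show that $2r\sin(\sigma_\eps(F)/2)\le\Delta$. We may assume that $2r>\Delta$, and we define $\sigma\in(0,\pi)$ by $2r\sin(\sigma/2)=\Delta$.

Let $p_n$ be an $\eps$-approximant to $f_n$ of least degree. There is a constant $\lambda<1$ such that, for large $n$, the polynomial $p_n$ is a combination of eigenvectors of $J_n$ with eigenvalues in $[0,\lambda]$. Choose $\phi$ equal to $1$ on $[0,\lambda]$ and to $0$ on $[1,\infty)$. Then $\phi(J_n)p_n=p_n$.

The values of $p_n$ on $\{0,\dots,n\}$ lie in $[-\frac12,\frac32]$. After passing to a subsequence, $p_n(t_n+j)\to u(j)$ for every $j$, and $|u-F|\le\eps$. Applying Corollary \ref{cor:local}(2) at each of the points $t_n+j$ gives $u=T_{\psi_a}u$ with $a=r^2/\Delta^2$. Since $4a\sin^2(\sigma/2)=1$, the function $\psi_a$ vanishes on $[\sigma,\pi]$. By Lemma \ref{lem:mult}(2), $u$ extends to an element of $\B_\sigma$. Hence $\sigma_\eps(F)\le\sigma$, as required.

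\subsection{The upper bound}
Let $\eps'<\eps$ and $\Delta>D(\eps')$. Choose $\lambda\in(0,1)$ with $D(\eps')<\Delta\sqrt\lambda$, and choose $\phi$ equal to $1$ near $[0,\lambda]$ and to $0$ on $[1,\infty)$. For every function $u$, the function $\phi(J_n)u$ is a polynomial of degree less than $d_n$. It is therefore enough to find functions $u_n$ on $\{0,\dots,n\}$ with
\begin{equation}\label{eq:goal}
\|u_n-f_n\|_\infty\le\eps'\qquad\text{and}\qquad\|\phi(J_n)u_n-u_n\|_\infty\to0 .
\end{equation}
We will build $u_n$ by gluing local approximants.

Put $A=1+\Delta^{-2}$. The set $\{t:a_n(t)>A\}$ is an interval and contains no jump of $f_n$. So $f_n$ takes a constant value $\gamma_n$ on it; we put $\gamma_n=0$ if it is empty. For $a\ge0$ let
\[
V(a)=\bigl\{v:\Z\to[-\tfrac12,\tfrac32]\ :\ T_{\psi_a}v=v\bigr\}.
\]
This set is convex and translation invariant, and it contains the constants $0$ and $1$. The coefficients $\widehat{\psi_a}$ depend continuously on $a$ in $\ell^1(\Z)$. Hence if $v_i\in V(a_i)$, with $a_i\to a$ and $v_i\to v$ pointwise, then $v\in V(a)$.

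\begin{lemma}\label{lem:windows}
Fix $\ell\ge1$. For all large $n$ and every $t\in\{0,\dots,n\}$, there is $v\in V(a_n(t))$ such that $|v(j)-f_n(t+j)|\le\eps'$ whenever $|j|\le\ell$ and $0\le t+j\le n$.
\end{lemma}

\begin{proof}
Suppose that this fails at $t=t_n$ along a subsequence. We may assume that $a_n(t_n)\to a\in[0,\infty]$. In each of the three cases below we find a suitable $v$ for large $n$, which is a contradiction.

If $a>A$, then $f_n=\gamma_n$ on the window by \eqref{eq:lip}, and we take $v=\gamma_n$. If $4a<\lambda$, then $\psi_{a_n(t_n)}$ is identically $1$, and we take $v(j)=f_n(t_n+j)$.

Otherwise $\lambda/4\le a\le A$. A further subsequence defines a local limit $(F,r)$ with $r=\Delta\sqrt a$. The definition of $D(\eps')$ gives
\[
4a\sin^2\bigl(\sigma_{\eps'}(F)/2\bigr)<\lambda,
\]
and in particular $\sigma_{\eps'}(F)<\pi$. Choose $\sigma\in(\sigma_{\eps'}(F),\pi)$ with $4a\sin^2(\sigma/2)<\lambda$, and choose $G\in\B_\sigma$ with $|G-F|\le\eps'$ on $\Z$. For large $n$ the function $\psi_{a_n(t_n)}$ equals $1$ near $[-\sigma,\sigma]$. So $v=G|_\Z$ lies in $V(a_n(t_n))$ by Lemma \ref{lem:mult}(1). Also $f_n(t_n+j)=F(j)$ for $|j|\le\ell$ and large $n$.
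\end{proof}

Choose $\ell_n\to\infty$ so slowly that $\ell_n\le n$, that $\kappa_n\ell_n\to0$, and that Lemma \ref{lem:windows} holds with $\ell=\ell_n$ for all large $n$. Choose integers $0=s_0<s_1<\dots<s_M=n$ whose consecutive differences lie between $\ell_n/3$ and $\ell_n$. Let $v_i\in V(a_n(s_i))$ be given by the lemma at $t=s_i$, and take $v_i=\gamma_n$ whenever $a_n(s_i)>A+1$. Let $\chi_i$ be the piecewise linear function that is $1$ at $s_i$ and $0$ at the other nodes. We define
\[
u_n(t)=\sum_{i=0}^M\chi_i(t)\,v_i(t-s_i).
\]
The $\chi_i$ form a partition of unity, so the first condition in \eqref{eq:goal} holds.

For the second condition, let $t_n\in\{0,\dots,n\}$ be arbitrary. It is enough to show that every subsequence has a further subsequence along which
\begin{equation}\label{eq:pointwise}
\bigl(\phi(J_n)u_n\bigr)(t_n)-u_n(t_n)\to0 .
\end{equation}

Suppose first that $a_n(t_n)\ge A+3$. For large $n$, the function $u_n-\gamma_n$ is supported where $a_n\le A+2$. By \eqref{eq:lip}, its support is at distance at least $1/\kappa_n$ from $t_n$. The matrix $\phi(J_n)$ fixes constants. So by Corollary \ref{cor:local}(1), with $A+2$ in place of $A$, the difference in \eqref{eq:pointwise} is $O\bigl(\sum_{j\ge1/\kappa_n}j^{-2}\bigr)$, which tends to zero.

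In the remaining case we may assume that $a_n(t_n)\to a<\infty$ and that $u_n(t_n+j)\to u(j)$ for every $j$. By Corollary \ref{cor:local}(2), we need only show that $T_{\psi_a}u=u$. This is clear if $a=0$. If $a>0$, then $t_n$ and $n-t_n$ tend to infinity by \eqref{eq:lip}. Since $\sum_i|\chi_i(t+1)-\chi_i(t)|\le6/\ell_n$, we have
\[
u_n(t_n+j)=\sum_i\chi_i(t_n)\,v_i(t_n-s_i+j)+O(|j|/\ell_n).
\]
At most two terms of this sum are nonzero, and for these terms $|a_n(s_i)-a_n(t_n)|\le\kappa_n\ell_n\to0$. Pass to a subsequence along which the two weights and the two translated sequences converge. Then $u$ is a convex combination of elements of $V(a)$, so $T_{\psi_a}u=u$.

This proves \eqref{eq:goal}. Hence $\deg_\eps(f_n)<\Delta S(f_n)$ for large $n$, and the proof of Theorem \ref{thm:main} is complete.

\section{The proof of Theorem \ref{thm:edge}}\label{sec:edge}

Replacing $f_n$ by $1-f_n$ if necessary, we assume that $F_1$ and $F_2$ have finite support. We use the substitution $t=n\sin^2\theta$. It identifies polynomials in $t$ of degree at most $d$ with linear combinations of $\cos2j\theta$ for $0\le j\le d$.

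\subsection{The lower bound}
We need the following theorem of Coppersmith and Rivlin \cite{CR}. There are absolute constants $C_1$ and $C_2$ such that a polynomial of degree $d\le n$ that is bounded by $1$ on $\{0,\dots,n\}$ is bounded by $C_1e^{C_2d^2/n}$ on $[0,n]$.

Suppose that $f_n$ has an $\eps$-approximant $p_n$ of degree at most $c\sqrt n$ for infinitely many $n$. The even functions
\[
G_n(x)=p_n\bigl(n\sin^2(x/\sqrt n)\bigr)
\]
belong to $\B_{2c}$, and they are uniformly bounded on $\R$ by the theorem just quoted. So a subsequence converges locally uniformly to an even function $G\in\B_{2c}$. For fixed $j$, the point $x=\sqrt n\arcsin\sqrt{j/n}$ tends to $\sqrt j$, and $G_n(x)=p_n(j)$. Therefore $|G(\sqrt j)-F_1(j)|\le\eps$, and $c_\eps(F_1)\le c$. The same argument for $p_n(n-t)$ gives $c_\eps(F_2)\le c$.

\subsection{The upper bound}
Let $c>\max(c_\eps(F_1),c_\eps(F_2))$. By Lemma \ref{lem:strict}, after taking even parts, there are $\eps'<\eps$ and even functions $G_1,G_2\in\B_{2c}$ such that $G_i(x)=O(x^{-2})$ and $|G_i(\sqrt j)-F_i(j)|\le\eps'$ for all $j\in\N$. Consider the even $\pi$-periodic function
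\[
\sum_{m\in\Z}G_i\bigl(\sqrt n(\theta+m\pi)\bigr).
\]
Its $j$th Fourier coefficient is a multiple of $\widehat{G_i}(2j/\sqrt n)$, which vanishes for $|j|>c\sqrt n$. So this function equals $q_i(n\sin^2\theta)$ for a polynomial $q_i$ of degree at most $c\sqrt n$.

Let $t=n\sin^2\theta$ with $0\le\theta\le\pi/2$. The terms with $m\ne0$ contribute $O(1/n)$. If $t\le\sqrt n$, then $\sqrt n\,\theta-\sqrt t=O(n^{-1/4})$, and $G_i'$ is bounded. If $t\ge\sqrt n$, then $G_i(\sqrt n\,\theta)$ and $G_i(\sqrt t)$ are both $O(n^{-1/2})$. Thus
\[
q_i(t)=G_i(\sqrt t)+O(n^{-1/4})\qquad\text{uniformly on }[0,n].
\]
It follows that $q_1(t)+q_2(n-t)$ approximates $f_n$ within $\eps'+o(1)$. This proves Theorem \ref{thm:edge}.

\section{Explicit constants}\label{sec:explicit}

In this section we prove Theorem \ref{thm:examples}. We start with a classical interpolation formula.

\begin{lemma}\label{lem:interp}
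Let $H\in\B_\sigma$ be even, and let $v=\pi/\sigma$. Then for complex $z\notin v\Z$,
\[
H(z)=\frac{z\sin\sigma z}{\sigma}\sum_{j\in\Z}\frac{(-1)^jH(jv)}{z^2-j^2v^2}.
\]
\end{lemma}

\begin{proof}
The quotient $H(w)/\sin\sigma w$ is uniformly bounded on the circles $|w|=(N+\frac12)v$. Integrate $H(w)/((w^2-z^2)\sin\sigma w)$ over these circles and let $N\to\infty$.
\end{proof}

\subsection{The OR function}
The limit $c_\eps$ exists by Theorem \ref{thm:edge}. Call an even function $H\in\B_\sigma$ \emph{admissible} if $|H(\sqrt j)|\le1$ for all $j\in\N$. The substitution
\[
1-G(x)=\eps H\bigl(\sqrt{x^2-1}\bigr)
\]
preserves evenness, exponential type, and boundedness on $\R$. After scaling $H$ down if necessary, it shows that $2c_\eps$ is the infimum of those $\sigma$ for which some admissible $H\in\B_\sigma$ satisfies
\[
H(\mathrm i)\ge\frac{1-\eps}{\eps}=\cosh\sigma_0 .
\]
Taking $H(y)=\cos\sigma_0y$ gives $2c_\eps\le\sigma_0$. By Lemma \ref{lem:interp},
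\begin{equation}\label{eq:Hi}
H(\mathrm i)\le\frac{\sinh\sigma}{\sigma}\sum_{j\in\Z}\frac{|H(jv)|}{1+j^2v^2},
\qquad\text{where}\quad
\frac{\sinh\sigma}{\sigma}\sum_{j\in\Z}\frac1{1+j^2v^2}=\cosh\sigma .
\end{equation}

Suppose that $\pi^2/\sigma_0^2$ is an integer. For $\sigma=\sigma_0$ every $|j|v$ is then the square root of an integer, so every admissible $H\in\B_{\sigma_0}$ has $H(\mathrm i)\le\cosh\sigma_0$. If some admissible $H\in\B_\sigma$ with $\sigma<\sigma_0$ had $H(\mathrm i)\ge\cosh\sigma_0$, then $H(y)\cos((\sigma_0-\sigma)y)$ would violate this bound. Hence $2c_\eps=\sigma_0$.

Suppose that $\pi^2/\sigma_0^2$ is not an integer. Then there is a constant $B$ such that $|y/(y^2-v^2)|\le B$ at all the points $y=\sqrt j$, for all $\sigma$ near $\sigma_0$. For $\eta>0$, the function
\[
H(y)=\frac1{\sqrt{1+\eta^2B^2}}\Bigl(\cos\sigma y+\eta\,\frac{y\sin\sigma y}{y^2-v^2}\Bigr)
\]
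lies in $\B_\sigma$, and it is admissible by the Cauchy--Schwarz inequality. We have
\[
H(\mathrm i)=\frac1{\sqrt{1+\eta^2B^2}}\Bigl(\cosh\sigma+\frac{\eta\sinh\sigma}{1+v^2}\Bigr).
\]
Fix $\eta$ so small that this exceeds $\cosh\sigma_0$ at $\sigma=\sigma_0$. It still does so for slightly smaller $\sigma$, and hence $2c_\eps<\sigma_0$.

Finally let $\eps=1/3$. Then $\sigma_0/2=\frac12\log(2+\sqrt3)<0.6585$. For the lower bound take $\sigma=1.313$, and let $H\in\B_\sigma$ be admissible. Linear interpolation and the bound $\|H''\|\le\sigma^2\|H\|$ give
\[
|H(y)|\le1+\tfrac18\sigma^2\|H\|\bigl(\sqrt{k+1}-\sqrt k\bigr)^2\qquad\bigl(\sqrt k\le y\le\sqrt{k+1}\bigr).
\]
So $\|H\|\le(1-\sigma^2/8)^{-1}$, and $\frac18\sigma^2\|H\|<0.275$. Since $v^2>5.7$, the point $y=jv$ with $j\ge1$ has $k\ge5j^2$. As $(\sqrt{k+1}-\sqrt k)^2\le1/(4k)$, we get
\[
|H(jv)|\le1+\frac{0.275}{20j^2}.
\]
Now $\cosh\sigma<1.9932$, $2\sigma^{-1}\sinh\sigma<2.627$, and $\sum_{j\ge1}j^{-2}(1+5.7j^2)^{-1}<0.164$. Therefore \eqref{eq:Hi} gives
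\[
H(\mathrm i)<1.9932+2.627\cdot0.01375\cdot0.164<2 .
\]
Thus $c_{1/3}\ge0.6565$, which proves part (1).

\subsection{Thresholds and exact weights}
For $\THR_k$ and $\EX_k$ we have $S\sim\sqrt{k(n-k)}$. Along any subsequence, the nonconstant local limits have $r=1$, and their patterns are the translates of $F=\mathbf 1_{j\ge0}$ and of $F=\mathbf 1_{j=0}$ respectively. So $D(\eps)=2\sin(\sigma_\eps(F)/2)$. By Lemma \ref{lem:strict}, $D(\eps')\to D(\eps)$ as $\eps'$ increases to $\eps$. Applying Theorem \ref{thm:main} to all subsequences gives the two limits in part (2).

Now let $F=\mathbf 1_{j=0}$ and $\sigma=\pi/m$ with $m\ge2$, and let $\eps$ be defined by $\frac{1-\eps}\eps=1+\sigma\tan\frac\sigma2$. Consider
\[
H(x)=\cos\sigma x+\tan\frac\sigma2\cdot\frac{\sin\sigma x}{x},\qquad H(0)=\frac{1-\eps}\eps .
\]
For a nonzero integer $x$, let $\theta$ be the distance from $\sigma x$ to $\pi\Z$. Either $\theta=0$ or $\sigma\le\theta\le\pi/2$, so
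\[
|H(x)|\le\cos\theta+\tan\frac\theta2\,\sin\theta=1 .
\]
Thus $\eps H$ approximates $F$ within $\eps$, and $\sigma_\eps(F)\le\sigma$.

Conversely, let $H\in\B_\sigma$ be even and bounded by $1$ at the nonzero integers. Lemma \ref{lem:interp} at $z=1$ gives
\[
H(0)\le\frac{\sigma}{\sin\sigma}+2\sum_{j\ge1}\frac1{m^2j^2-1}=\frac\sigma{\sin\sigma}+1-\sigma\cot\sigma=\frac{1-\eps}\eps .
\]
So no element of $\B_\sigma$ approximates $F$ with error less than $\eps$. By Lemma \ref{lem:strict}, $\sigma_\eps(F)\ge\sigma$. This completes the proof of part (2).

\subsection{Periodic functions}
Let $F:\Z\to\{0,1\}$ be nonconstant with period $m$. For $0\le h\le m/2$, let $E_h$ be the error of best uniform approximation to $F$ on $\Z$ by real trigonometric polynomials with frequencies $2\pi i/m$, $|i|\le h$. Note that $E_0=1/2$ and $E_{\lfloor m/2\rfloor}=0$.

\begin{proposition}\label{prop:periodic}
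Let $h$ be least with $E_h\le\eps$. Then $\sigma_\eps(F)=2\pi h/m$. If $E_h<\eps$, then the restrictions $f_n$ of $F$ to $\{0,\dots,n\}$ satisfy
\[
\deg_\eps(f_n)\sim n\sin\frac{\pi h}m .
\]
\end{proposition}

\begin{proof}
Clearly $\sigma_\eps(F)\le2\pi h/m$. If $G\in\B_\sigma$ approximates $F$ within $\eps$, then so do the averages $\frac1N\sum_{k=1}^NG(x+km)$. A subsequence of these averages converges to an $m$-periodic element of $\B_\sigma$. The limit is a trigonometric polynomial with frequencies at most $\sigma$, so $\sigma\ge2\pi h/m$.

We have $S(f_n)\sim n/2$. Along any subsequence, the local limits are translates of $F$, and the largest value of $r$ is $1$. So $D(\eps')=2\sin(\pi h/m)$ for $E_h\le\eps'\le\eps$, and Theorem \ref{thm:main} applies.
\end{proof}

Take $F=\MOD_m$ and $\eps=1/3$. For $m=3$ we have $E_1=0$. For $m=4$, subtracting $(-1)^j/4$ from $F$ gives $E_1\le1/4$. For $m=5$, subtracting $(1+\sqrt5)^{-1}\sgn\cos(4\pi j/5)$ gives $E_1\le(1+\sqrt5)^{-1}<1/3$. So $h=1$ in these three cases.

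For $m=6$, subtracting $(-1)^j/6$ gives $E_2\le1/6$. To bound $E_1$ from below we may restrict to even approximants. Every function $g(j)=\alpha+\beta\cos(\pi j/3)$ satisfies $3g(0)-4g(1)+g(3)=0$, so $E_1\ge3/8$ and $h=2$. This proves part (3).

For part (4), a local limit with $r>1$ has a constant pattern, so $D(\eps')\le2$ for every $\eps'$. To see that the constant is optimal, let $k\to\infty$ with $k\le n/2$. Let $f_n(t)$ be the parity of $t$ for $t\le k$, and let it be $0$ for $t>k$. The points $t_n=k-\lfloor\sqrt k\rfloor$ give a local limit with $r=1$ whose pattern is alternating. That pattern has bandwidth $\pi$ by Proposition \ref{prop:periodic}, so $D(\eps)=2$. This completes the proof of Theorem \ref{thm:examples}.

\begin{remark}\label{rem:exception}
The first inequality in Theorem \ref{thm:main} can be strict. For $\MOD_4$ and $\eps=1/4$ we have $D(\eps)S(f_n)\sim n/\sqrt2$. However, if $8\mid n$, then
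\[
2^{-n}\sum_{t=0}^n(-1)^t\binom nt\MOD_4(t)=\frac14+2^{-1-n/2}.
\]
The same sum vanishes for every polynomial of degree less than $n$. Hence $\deg_{1/4}(\MOD_4)=n$ for these $n$.
\end{remark}

\end{document}
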